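\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\st}{{\rm st}}
\newcommand{\rh}{{\rm rh}}
\newcommand{\Jac}{{\rm Jac}\,}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\bar{\overline}

\begin{document}

\title{Double covers and symplectic squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract.
We show that Gromov's non-squeezing theorem fails for proper Lipschitz
symplectic maps. For $n\ge2$, every cylinder in $\C^n$, however thin,
contains a domain that covers all of $\C^n$ twice by a proper, locally
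Lipschitz, symplectic map. The map is smooth away from a symplectic
submanifold. Conversely, we prove that non-squeezing holds whenever
the singular set meets every symplectic surface in a set of zero area.
\bigskip

\section{Introduction}

Let $\B$ and $\D$ be the unit ball in $\C^n$ and the unit disc in $\C$,
and let $\omega_\st$ and $J_\st$ be the standard symplectic and complex
structures. Gromov's non-squeezing theorem \cite{Gr} can be read as a
statement about proper maps: if a domain in the cylinder
$R\D\times\C^{n-1}$ admits a proper smooth symplectic map $\psi$ onto
$r\B$, then $r\le R$. (Such a map is automatically a diffeomorphism.)
The proof finds a $\psi^*J_\st$-complex curve of area $\pi R^2$ in the
cylinder and sends it to the ball by $\psi$.

Sukhov and Tumanov \cite{ST1} expressed the outcome of this argument by
means of the {\it holomorphic radius} $\rh(G)$ of a domain $G\ni0$.
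This is the infimum of the numbers $\sqrt{E(X)/\pi}$, where $X$ runs over
the closed complex curves in $G$ that contain $0$, and $E$ is the area.
Lelong's inequality (see \cite{Ch}) gives $\rh(r\B)=r$. They proved for
$n=2$ that $\rh(G)\le R$ if $G$ is symplectomorphic to a domain in the
cylinder. They deduced that the real bidisc
$\D^2_\R=\{Z\in\C^2:|\Re Z|<1,\ |\Im Z|<1\}$ is not symplectomorphic
to $\D^2$, whatever the boundary behavior of the map. Sharp embedding
results for $\D^2_\R$ were later found by Ramos \cite{Ra}.

In this paper we allow singularities in the interior. The Lipschitz class
is natural here, because for a Lipschitz symplectic map the structure
$\psi^*J_\st$ is still bounded and uniformly tamed by $\omega_\st$.

\begin{definition}
\label{covering}
Let $U$ and $G$ be domains in $\C^n$. A Lipschitz symplectic covering is
a proper, locally Lipschitz map $\psi:U\to G$ such that
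$\psi^*\omega_\st=\omega_\st$ almost everywhere. Its singular set
$S(\psi)$ is the complement in $U$ of the largest open set on which
$\psi$ is of class $C^1$.
\end{definition}

The Jacobian of such a map equals $1$ almost everywhere, so the map has
positive degree and is onto.
\medskip

\noindent
{\bf Example.}
The map
\begin{equation}
\label{model}
(z_1,\dots,z_{n-1},z_n)\mapsto
\Bigl(z_1,\dots,z_{n-1},\frac{z_n^2}{\sqrt2\,|z_n|}\Bigr)
\end{equation}
is a Lipschitz symplectic covering $\C^n\to\C^n$ of degree 2 with
singular set $\{z_n=0\}$.
\medskip

Our main result says that singularities of this simple kind are enough
to destroy non-squeezing completely.

\begin{thm}
\label{main}
Let $n\ge2$ and $R>0$. There exist a domain $U\subset R\D\times\C^{n-1}$
and a Lipschitz symplectic covering
$$
\psi:U\to\C^n
$$
of degree 2. The set $S(\psi)$ is a smooth symplectic submanifold of
codimension 2, closed in $U$. Away from it, $\psi$ is a $C^\infty$ local
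symplectomorphism. Near each of its points, $\psi$ has the form
(\ref{model}) in smooth Darboux coordinates.
\end{thm}

In smooth terms, $\C^n$ has a symplectic branched double cover that embeds
in an arbitrarily thin cylinder. One can also view $\psi^{-1}$ as a
continuous two-valued symplectic embedding of the whole space into the
cylinder. For a ball, all factors but one can be made thin.

\begin{cor}
\label{balls}
For all $r,R>0$ and $n\ge2$ there exist a bounded domain
$U\subset(R\D)^{n-1}\times\C$ and a globally Lipschitz symplectic covering
$U\to r\B$ of degree 2.
\end{cor}

The theorem also shows that the discs in Gromov's argument, which
\cite{ST1} obtains by filling a Hartogs figure, may disappear when the
almost complex structure is discontinuous along a surface.

\begin{cor}
\label{nodiscs}
For all $r,R>0$ there is a bounded Borel almost complex structure $J$ on
$\C^2$ with the following properties.
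\begin{itemize}
\item[(i)] $J$ is uniformly tamed by $\omega_\st$, is standard outside a
compact subset of $R\D\times\C$, and is smooth outside a compact subset
of a smooth surface.
\item[(ii)] For all $p$ in a non-empty open subset of $R\D\times\C$, every
$J$-complex disc $f\in W^{1,2}(\D)\cap C(\bar\D)$ with $f(0)=p$ and
$f(b\D)\subset R\,b\D\times\C$ satisfies
$\int_\D f^*\omega_\st\ge\pi r^2$.
\end{itemize}
\end{cor}

It is essential in Theorem \ref{main} that the singular set is symplectic.
We call a set $S\subset\C^n$ {\it negligible} if $S\cap N$ has zero area
for every 2-dimensional $C^1$ submanifold $N$ on which $\omega_\st$ does
not vanish. Sets of zero 2-dimensional Hausdorff measure are negligible.
So are purely 2-unrectifiable sets of any dimension, and countable unions
of Lagrangian submanifolds.

\begin{thm}
\label{rigidity}
Let $U$ be a domain in $R\D\times\C^{n-1}$, and let $\psi:U\to G$ be a
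Lipschitz symplectic covering of any degree, with $0\in G$. If $S(\psi)$
is negligible, then $\rh(G)\le R$. In particular, if $G=r\B$, then $r\le R$.
\end{thm}

Since $\rh(\D^2_\R)>1$ by \cite{ST1}, we get the following consequence.

\begin{cor}
There is no Lipschitz symplectic covering $\D^2\to\D^2_\R$ with
negligible singular set.
\end{cor}

One cannot prove Theorem \ref{rigidity} by discarding the singular set.
Removing a Lagrangian plane from a ball already lowers its capacity; see
Biran \cite{Bi} and Sackel, Song, Varolgunes and Zhu \cite{SSVZ}.
Our two theorems leave one case open. We have not been able to decide
whether non-squeezing holds for all {\it injective} Lipschitz symplectic
maps, with no condition on the singular set.

The closest earlier result known to us is due to Haim-Kislev, Hind and
Ostrover \cite{HHO}. They showed that the complement of a suitable fine
grid of parallel symplectic hyperplanes in a ball has small capacity.
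Our branch locus is a grid of this kind. Their embedding tears the ball
open along the grid, whereas ours includes the branch locus and removes
nothing. Guth \cite{Gu} constructed symplectic immersions of large balls
into a thin cylinder that are at most two-to-one. Those maps go in the
opposite direction and induce no almost complex structure on the cylinder.
A failure of non-squeezing of a different nature, in Hilbert space, was
recently found by Abbondandolo \cite{Ab}.

The proof of Theorem \ref{main} runs as follows. We identify $\C^2$ with
a neighborhood of a Lagrangian plane, fibered by small symplectic squares.
This point of view is due to Polterovich; see \cite{Gu,HHO}. After passing
to a double cover, the base of the fibration has a handle in every unit
square. We use the handles to extend the fibration to a slightly larger
one that is trivial near its boundary. Moser's method then straightens it,
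and a lemma of Guth \cite{Gu} places it in the cylinder. The new step is
the extension. The general principle that handles of the base give freedom
in the curvature of a Hamiltonian fibration is known from work on
commutator length; see Entov \cite{En}. To our recollection, it also plays
a role in the recent ball packing constructions of \cite{OA}.

\section{Fibered symplectic forms}

Let $\Sigma$ be a connected oriented surface without boundary. We denote by
$p=p_1+ip_2$ the first coordinate on $\C\times\Sigma$ and put
$\omega_0=dp_1\wedge dp_2$. Let $A=(A_p)$ be a smooth family of real 1-forms
on $\Sigma$ parametrized by $p\in\C$. We regard $A$ as a 1-form on
$\C\times\Sigma$ and define
$$
\Omega_A=\omega_0+dA,\qquad
F(A)=d_\Sigma A-\partial_1A\wedge\partial_2A.
$$
Here $\partial_j=\partial/\partial p_j$, and $d_\Sigma$ is the differential
along $\Sigma$. Thus $F(A)$ is a family of 2-forms on $\Sigma$. Up to
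conventions it is the curvature of a Hamiltonian connection; see \cite{MS}.
From $dA=dp_1\wedge\partial_1A+dp_2\wedge\partial_2A+d_\Sigma A$ we get
\begin{equation}
\label{square}
\Omega_A\wedge\Omega_A=2\,\omega_0\wedge F(A).
\end{equation}
Hence $\Omega_A$ is symplectic wherever $F(A)>0$.

\begin{definition}
The family $A$ is admissible of radius $L$ if $F(A)>0$ on $\C\times\Sigma$
and $A_p$ does not depend on $p$ for $|p|\ge L$.
\end{definition}

\begin{prop}
\label{straight}
Let $\Sigma$ be non-compact, and let $A$ be admissible of radius $L$.
Then there exist an area form $\tau$ on $\Sigma$ of infinite total area
and a symplectic embedding
$$
(L\D\times\Sigma,\Omega_A)\to(L\D\times\Sigma,\omega_0+\tau).
$$
\end{prop}

\proof
Give $\Sigma$ a complex structure compatible with its orientation. An open
Riemann surface is Stein, so it carries a smooth strictly subharmonic
exhaustion function $u$. In a local coordinate $x+iy$, put
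$d^cu=u_x\,dy-u_y\,dx$. Then $dd^cu>0$ and $du\wedge d^cu\ge0$, and the
last inequality is strict at regular points of $u$. Fix regular values
$c_k$ increasing to $\infty$.

Put $\mu=\kappa(u)\,d^cu$, where $\kappa$ is a smooth positive increasing
function. Then $d\mu\ge\kappa(u)\,dd^cu$. Let
$B=\partial_1A\wedge\partial_2A$. On each compact subset of $\Sigma$, the
forms $A_p$ and $B_p$ are bounded uniformly in $p\in\C$. Therefore, if
$\kappa$ is large enough and grows fast enough, then
$\int_\Sigma d\mu=\infty$, and for all $p$ and $k$ we have
\begin{equation}
\label{mu}
d\mu>|B_p|\ \text{ on }\Sigma,\qquad
du\wedge(\mu-A_p)>0\ \text{ on }\{u=c_k\}.
\end{equation}

For $0\le t\le1$ let $A^t=(1-t)A+t\mu$ and $\Omega_t=\Omega_{A^t}$. Then
$$
F(A^t)=(1-t)F(A)+t\bigl(d\mu+(1-t)B\bigr)>0,
$$
so every $\Omega_t$ is symplectic. Define the Moser vector field $Y_t$ by
$\iota_{Y_t}\Omega_t=A-\mu$. As long as it exists, its flow $\phi_t$
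satisfies $\phi_t^*\Omega_t=\Omega_A$.

We check that the flow exists up to time 1. For $|p|\ge L$ we have
$\Omega_t=\omega_0+d_\Sigma A^t$, so there $Y_t$ is tangent to the surfaces
$\{p\}\times\Sigma$. Next, contract $Y_t$ with the 5-form
$du\wedge\Omega_t\wedge\Omega_t$, which vanishes. By (\ref{square}) this gives
$$
du(Y_t)\,F(A^t)=-\,du\wedge(\mu-A).
$$
By (\ref{mu}), $du(Y_t)<0$ on $\{u=c_k\}$. Thus no trajectory leaves the
compact set $L\bar\D\times\{u\le c_k\}$ in positive time, and the
hypersurface $\{|p|=L\}$ is invariant. It follows that $\phi_1$ is defined
on all of $L\D\times\Sigma$ and embeds this set into itself.
Finally, $\Omega_1=\omega_0+\tau$ with $\tau=d\mu$. Q.E.D.
\medskip

The next statement is Lemma 3.1 of Guth \cite{Gu}, applied to infinitely
many handles at once. We include the argument.

\begin{lemma}
\label{bands}
Suppose that $\Sigma$ has one end and infinite genus, and let $\tau$ be an
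area form on $\Sigma$ of infinite total area. Then
$(L\D\times\Sigma,\omega_0+\tau)$ embeds symplectically in $2L\D\times\C$.
\end{lemma}

\proof
By scaling we may take $L=1$. We first build a model of $(\Sigma,\tau)$
immersed in the $(x,y)$-plane. Attach to the open lower half-plane two
untwisted open bands that lie above it, have alternating ends on the
$x$-axis, and cross each other once. Repeat this periodically along the
$x$-axis, keeping different pairs disjoint. We can arrange that each
crossing is the center of a square $Q$ with the following property.
In coordinates centered at the crossing, $Q=[-5,5]^2$, one band meets $Q$
in $\{|y|<1\}$, the other meets $Q$ in $\{|x|<1\}$, and nothing else
meets $Q$.

The resulting abstract surface has one end, infinite genus and infinite
area. By the classification of open surfaces \cite{Ri}, it is diffeomorphic
to $\Sigma$. After reflecting the model if necessary, the diffeomorphism
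preserves orientation. By the theorem of Greene and Shiohama \cite{GS},
two positive area forms of infinite total area on a surface with one end
are related by a diffeomorphism. So we may assume that $(\Sigma,\tau)$ is
this model.

The product of the immersion with the identity of $\D$ is a symplectic
immersion $\D\times\Sigma\to\C^2$. Take a smooth function $k:\R\to[0,2]$
with $k=2$ on $[-1,1]$, $k=0$ outside $[-4,4]$, and $|k'|\le1$. Over the
horizontal band in each square $Q$, compose the immersion with the
symplectomorphism
$$
(p_1,p_2,x,y)\mapsto(p_1+k(x),\,p_2,\,x,\,y-k'(x)p_2).
$$
Nothing changes near $x=\pm5$, and the modified piece still lies over $Q$.
Over $\{|x|<1\}$ its first coordinate lies in $\D+2$, so it misses the
piece over the vertical band. The new immersion is therefore injective.
Its first coordinate takes values in the disc $2\D+1$. Q.E.D.

\section{Extension of the fibration}

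We now fix the surface $\Sigma$. Take a closed disc $D$ inside the open
unit square $(0,1)^2\subset\C$, and two disjoint closed segments in the
interior of $D$. Cut two copies of $\C$ along these segments and all their
translates by $\Gamma=\Z+i\Z$, and glue the copies crosswise along the cuts.
We obtain a branched double cover
$$
\varpi:\Sigma\to\C.
$$
The group $\Gamma$ acts freely on $\Sigma$, the map $\varpi$ is equivariant,
and $M=\Sigma/\Gamma$ is a closed connected surface. The set
$H=\varpi^{-1}(D)$ is a torus with two holes. We call its translates the
{\it handles}. In particular, $\Sigma$ has infinite genus. The preimage of
the exterior of any disc is connected, because it contains branch points.
Hence $\Sigma$ has one end.

Away from the branch points we use $\varpi$ as a smooth coordinate. Near
a branch point $s_0$ we use a coordinate $\zeta$ in which
\begin{equation}
\label{zeta}
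\varpi=\varpi(s_0)+\frac{\zeta^2}{\sqrt2\,|\zeta|}.
\end{equation}
In this smooth structure $\varpi$ is locally Lipschitz. The pull-back of
the standard area form extends to a smooth area form $\sigma$ on $\Sigma$,
equal to $\frac i2d\zeta\wedge d\bar\zeta$ near $s_0$. We call
$\Gamma$-invariant forms {\it periodic} and identify them with forms on $M$.
A form is {\it bounded} if it is bounded in a periodic Riemannian metric.

Choose a smooth equivariant map $v=v_1+iv_2:\Sigma\to\C$ with
$|v-\varpi|<1$, and put $\eta=\eta_1+i\eta_2=dv$. The form $\eta$ is periodic,
and $v$ induces a map $M\to\C/\Gamma$ of degree 2. Since $H$ has genus 1,
there are closed real 1-forms $\alpha_1,\alpha_2$ with compact support in the
interior of $H$ such that $\int_H\alpha_1\wedge\alpha_2=2$. Extend them
periodically and put $\alpha=\alpha_1+i\alpha_2$. We have
\begin{equation}
\label{periods}
\int_M\sigma=\int_M\eta_1\wedge\eta_2=\int_M\alpha_1\wedge\alpha_2=2,
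\qquad
\int_M\eta_j\wedge\alpha_k=\int_Hd(v_j\alpha_k)=0.
\end{equation}

The form $\sigma$ has no bounded primitive. The following substitute
suffices for us.

\begin{lemma}
\label{primitive}
There is a smooth 1-form $\lambda$ on $\Sigma$ with $d\lambda=\sigma$ that
is bounded on the union of the handles.
\end{lemma}

\proof
By (\ref{periods}) there is a periodic 1-form $\beta$ with
$d\beta=\eta_1\wedge\eta_2-\sigma$. Take a smooth function that equals 1
near $H$ and has compact support over the open unit square. Let $\chi_m$
be its translate by $m=m_1+im_2\in\Gamma$. Put
$$
\lambda=v_1\,dv_2-\beta-d\Bigl(\sum_{m\in\Gamma}m_1\chi_mv_2\Bigr).
$$
Then $d\lambda=\sigma$. On the handle $H+m$ we have
$\lambda=(v_1-m_1)\,dv_2-\beta$, which is the translate of $\lambda|_H$.
Q.E.D.
\medskip

Consider the diffeomorphism $\Theta(p,s)=(p+\bar{v(s)},s)$ of
$\C\times\Sigma$. We have
\begin{equation}
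\label{slant}
\begin{aligned}
\Theta^*(\omega_0+\sigma)
&=(dp_1+\eta_1)\wedge(dp_2-\eta_2)+\sigma\\
&=\omega_0-d\,\Im(p\eta)+\sigma-\eta_1\wedge\eta_2 .
\end{aligned}
\end{equation}
The next proposition is the main step of the paper.

\begin{prop}
\label{extension}
For every sufficiently large $L$ there is an admissible family $A$ of radius
$4L$ such that $\Omega_A=\Theta^*(\omega_0+\sigma)$ on $L\D\times\Sigma$.
\end{prop}

Cutting off the term $\Im(p\eta)$ in (\ref{slant}) creates negative
curvature. To compensate, we would like first to switch on a multiple
of $\lambda$. This produces the unbounded error $\lambda\wedge\eta$.
So we begin by rotating $\eta$ into $\alpha$. By (\ref{periods}) the rotation
does not change the mean curvature over $M$, and by Lemma \ref{primitive}
the new error $\lambda\wedge\alpha$ is bounded.
\medskip

\proof
We use the rescaled variable $q=q_1+iq_2=p/L$. Choose smooth real functions
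$\theta$ and $\chi$ on $[0,\infty)$ such that $\theta=0$ on $[0,1]$,
$\theta=\pi/2$ on $[2,\infty)$, $\chi=1$ on $[0,3]$, and $\chi=0$ on
$[4,\infty)$. Define smooth maps $g,h:\C\to\C$ and a function $e$ by
$$
g(q)=q\cos\theta(|q|),\qquad h(q)=q\,\chi(|q|)\sin\theta(|q|),\qquad
e=\Jac g+\Jac h.
$$
A radial map $q\mapsto q\,k(r)$, $r=|q|$, has Jacobian $(r^2k^2)'/2r$.
Hence $e=1$ for $|q|\le3$ and $e=0$ for $|q|\ge4$. Choose a smooth function
$\rho\ge0$ on $\C$ that vanishes for $|q|\le2$ and equals the constant
$1+\max|e|$ for $|q|\ge3$. Then
\begin{equation}
\label{mean}
e+\rho\ge1\quad\text{on }\C.
\end{equation}

Introduce the periodic forms
$$
a_j=-\Im\Bigl(\frac{\partial g}{\partial q_j}\,\eta
+\frac{\partial h}{\partial q_j}\,\alpha\Bigr),\qquad j=1,2.
$$
Expanding the product, we find that $-a_1\wedge a_2$ is the sum of
$$
(\Jac g)\,\eta_1\wedge\eta_2+(\Jac h)\,\alpha_1\wedge\alpha_2
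$$
and a combination of the forms $\eta_j\wedge\alpha_k$ whose coefficients
depend only on $q$. By (\ref{periods}), the form $e\sigma+a_1\wedge a_2$
has zero integral over $M$ for every $q$. Thus these forms lie in a fixed
finite-dimensional space of exact 2-forms on $M$. Apply a fixed linear right
inverse of $d$ on this space. We obtain periodic 1-forms $\gamma_q$, smooth
in $q$, such that
\begin{equation}
\label{gamma}
d_\Sigma\gamma_q=e(q)\,\sigma+a_1\wedge a_2.
\end{equation}
The right-hand side equals $\sigma-\eta_1\wedge\eta_2$ for $|q|\le1$, equals
$\sigma-\alpha_1\wedge\alpha_2$ for $2\le|q|\le3$, and vanishes for $|q|\ge4$.
Therefore $\gamma_q$ is independent of $q$ on each of these three sets.
None of the choices made so far depends on $L$.

Now put
$$
A_p=-L\,\Im\bigl(g(q)\eta+h(q)\alpha\bigr)+\gamma_q+\rho(q)\lambda,
\qquad q=p/L.
$$
For $|p|\le L$ we have $A_p=-\Im(p\eta)+\gamma_0$, so there $\Omega_A$
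coincides with (\ref{slant}). For $|p|\ge4L$ the form $A_p$ is a fixed
multiple of $\lambda$. It remains to prove that $F(A)>0$.

Since $\eta$ and $\alpha$ are closed, (\ref{gamma}) gives
$d_\Sigma A=(e+\rho)\sigma+a_1\wedge a_2$. Moreover,
$$
\partial_jA=a_j+\frac1L\,b_j,\qquad\text{where}\quad
b_j=\frac{\partial\gamma_q}{\partial q_j}
+\frac{\partial\rho}{\partial q_j}\,\lambda.
$$
Consequently,
\begin{equation}
\label{F}
F(A)=(e+\rho)\,\sigma-\frac1L\,(a_1\wedge b_2+b_1\wedge a_2)
-\frac1{L^2}\,b_1\wedge b_2 .
\end{equation}
We claim that $a_j\wedge b_k$ and $b_1\wedge b_2$ are bounded on $\Sigma$,
uniformly in $q$.

Outside the annulus $2<|q|<3$ we have $d\rho=0$. There the forms $a_j$
and $b_j$ are periodic, depend continuously on $q$, and vanish for
$|q|\ge4$. So they are uniformly bounded.

Inside the annulus, $\gamma_q$ is independent of $q$. Hence
$b_j=(\partial\rho/\partial q_j)\lambda$, and $b_1\wedge b_2=0$. Also $g=0$
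there, so the forms $a_j$ are supported in the handles. By Lemma
\ref{primitive}, the products $a_j\wedge b_k$ are uniformly bounded.
This proves the claim.

By (\ref{mean}) and (\ref{F}) we now have $F(A)\ge\sigma/2$ for all
large $L$. Q.E.D.

\section{Proof of the main result}

\noindent
{\bf Proof of Theorem \ref{main}.}
It suffices to treat $n=2$, since we can multiply by the identity map of
$\C^{n-2}$. It also suffices to obtain one value of $R$. Indeed, if
$\psi:U\to\C^2$ is as in the theorem, then so is the map
$Z\mapsto\varepsilon\psi(Z/\varepsilon)$ on $\varepsilon U$.

Write $(z,w)=(x_1+iy_1,x_2+iy_2)$, and put
$$
P=x_1-x_2,\qquad Q=y_1+y_2,\qquad G=\{|P|<1,\ |Q|<1\}.
$$
Then $z-\bar w=P+iQ$ and
$$
\omega_\st=dP\wedge dy_1+dx_2\wedge dQ.
$$
Thus $G$ is a symplectic product of two infinite strips. If
$k:(-1,1)\to\R$ is an increasing diffeomorphism, then
$(x,y)\mapsto(k(x),y/k'(x))$ maps a strip onto the plane and preserves area.
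Hence there is a symplectomorphism $\Psi:G\to\C^2$.

Consider the connected open set
$$
\tilde G=\{(z,s)\in\C\times\Sigma:(z,\varpi(s))\in G\}
$$
with the product form $\omega_0+\sigma$, and the map $\Pi:\tilde G\to G$
given by $\Pi(z,s)=(z,\varpi(s))$. This map is proper and locally Lipschitz,
and it has degree 2. The points of $\tilde G$ for which $s$ is a branch point
form a symplectic surface, closed in $\tilde G$. Away from this surface,
$\Pi$ is a smooth local symplectomorphism. Near it, $\Pi$ has the form
(\ref{model}) by (\ref{zeta}).

Fix $L\ge3$ and $A$ as in Proposition \ref{extension}. On $\tilde G$ we have
$|z-\bar{v(s)}|<\sqrt2+1<L$. Therefore $\Theta^{-1}$ embeds $\tilde G$
symplectically in $(L\D\times\Sigma,\Omega_A)$. Proposition \ref{straight}
and Lemma \ref{bands} continue this to a chain of smooth symplectic embeddings
$$
\tilde G\to(4L\D\times\Sigma,\Omega_A)
\to(4L\D\times\Sigma,\omega_0+\tau)\to8L\D\times\C.
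$$
Let $\Phi$ be their composition. Then $U=\Phi(\tilde G)$ and
$\psi=\Psi\circ\Pi\circ\Phi^{-1}$ have all the required properties,
with $R=8L$. Q.E.D.
\medskip

\noindent
{\bf Proof of Corollary \ref{balls}.}
Apply Theorem \ref{main} to a cylinder of small radius $\varepsilon$.
After a translation of the target we may assume that $0\in\psi(S(\psi))$.
Put $U_r=\psi^{-1}(r\B)$. Since $\psi$ is open and proper, every component of
$U_r$ is mapped onto $r\B$. Since $0$ has only one preimage, $U_r$ is
connected. Its closure is compact in $U$, so it lies in an open polydisc whose
smallest radius is $\varepsilon$.

By Theorem 1 of \cite{Gu}, a polydisc with radii $R_1\le\dots\le R_n$ embeds
symplectically in a polydisc with radii $R_1'\le\dots\le R_n'$ if
$C(n)R_1\le R_1'$ and $C(n)R_1\cdots R_n\le R_1'\cdots R_n'$. For
$\varepsilon\le R/C(n)$, this moves a neighborhood of $\bar{U_r}$ into
$(R\D)^{n-1}\times\C$. The resulting covering is locally Lipschitz near
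a compact set, hence Lipschitz on that set. Q.E.D.
\medskip

We recall a standard fact; see \cite{ST1,ST2}. For an almost complex structure
$J$ tamed by $\omega_\st$, the equation of $J$-complex discs has the form
$f_{\bar\zeta}={\cal A}(f)\bar{f_\zeta}$. The correspondence
$J\leftrightarrow{\cal A}$ identifies tamed structures with complex matrix
functions of norm $\|{\cal A}\|<1$, and $J_\st$ corresponds to ${\cal A}=0$.
In particular, we can cut off and mollify tamed structures by doing so to
their matrices.
\medskip

\noindent
{\bf Proof of Corollary \ref{nodiscs}.}
Let $\psi:U\to\C^2$ be the map constructed above, and let $S=S(\psi)$.
Off $S$ put $\Lambda=d\psi$. On $S$ let $\Lambda$ be the limit of $d\psi$ along
the ray $\zeta>0$ in the coordinate (\ref{zeta}). Then $\Lambda$ is a locally
bounded Borel field of symplectic matrices. Take the matrix of the structure
$\Lambda^{-1}J_\st\Lambda$, and multiply it by a cut-off function that has
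compact support in $U$ and equals 1 on $\psi^{-1}(2r\bar\B)$. This defines
a structure $J$ satisfying (i).

Let $f$ be a disc as in (ii), with $p\in\psi^{-1}(r\B)$. Let $B$ be the ball
of radius $r$ centered at $\psi(p)$, and put $O=f^{-1}(\psi^{-1}(B))$. Then $O$
is relatively compact in $\D$, and $\psi\circ f:O\to B$ is a proper map of
class $W^{1,2}$. We have $d(\psi\circ f)=\Lambda(f)\,df$ almost everywhere.
This is clear off $f^{-1}(S)$. On $f^{-1}(S)$ it follows from (\ref{model}),
because the differential of a Sobolev function vanishes almost everywhere on
its zero set. Hence $\psi\circ f$ is holomorphic. By Lelong's inequality,
$$
\int_\D f^*\omega_\st\ge\int_O(\psi\circ f)^*\omega_\st\ge\pi r^2 .
$$
Q.E.D.

\section{Non-squeezing}

We use Gromov's existence theorem for discs in the form proved in \cite{ST2}.
Let $\Delta=\{z\in\C:0<\Im z<1-|\Re z|\}$. This is a triangle of area 1.

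\begin{thm}[\cite{Gr,ST2}]
\label{discs}
Let $J$ be a smooth almost complex structure on $\C^n$ that is tamed by
$\omega_\st$ and is standard outside a compact subset of
$\Delta\times\C^{n-1}$. Then for every $p\in\Delta\times\C^{n-1}$ there is
a continuous map $f:\bar\D\to\bar\Delta\times\C^{n-1}$, smooth and $J$-complex
in $\D$, such that $p\in f(\D)$, $f(b\D)\subset b\Delta\times\C^{n-1}$, and
$\int_\D f^*\omega_\st=1$.
\end{thm}

We will apply it to smoothings of $\psi^*J_\st$ and pass to a limit of
currents. For the facts on integral currents used below, see \cite{Fe}.
\medskip

\noindent
{\bf Proof of Theorem \ref{rigidity}.}
After scaling and applying an area-preserving diffeomorphism of the disc onto
the triangle, we may assume that $\pi R^2=1$ and
$U\subset\Delta\times\C^{n-1}$. Put $S=S(\psi)$ and fix $p\in\psi^{-1}(0)$.

The structure $J=(d\psi)^{-1}J_\st\,d\psi$ is continuous on $U\setminus S$ and
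compatible with $\omega_\st$. Extend its matrix ${\cal A}$ to $S$ by zero.
Since $d\psi$ is symplectic and $\psi$ is locally Lipschitz, we have
$\sup_K\|{\cal A}\|<1$ for every compact $K\subset U$. By cutting off and
mollifying ${\cal A}$, we obtain smooth tamed structures $J_k$ with three
properties. Each $J_k$ is standard outside a compact subset of $U$. We have
$J_k\to J$ locally uniformly on $U\setminus S$. Finally, for every compact
$K\subset U$ there is a constant $C_K$ such that
\begin{equation}
\label{tame}
|V\wedge J_kV|\le C_K\,\omega_\st(V,J_kV)
\end{equation}
for all $k$ and all tangent vectors $V$ at points of $K$.

Let $f_k$ be a $J_k$-complex disc through $p$ given by Theorem \ref{discs}.
Let $T_k$ be the current of integration over $f_k$, restricted to $U$. It is
a closed, locally integral 2-current. The measure $\mu_k$ defined by
$\mu_k(\varphi)=T_k(\varphi\,\omega_\st)$ is positive and has total mass at
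most 1. By (\ref{tame}), the mass measure of $T_k$ satisfies
$\|T_k\|\le C_K\mu_k$ on $K$.

By the Federer--Fleming compactness theorem, a subsequence of $(T_k)$
converges weakly to a closed, locally integral current $T$ in $U$. The
measures $\mu_k$ then converge to the measure
$\mu(\varphi)=T(\varphi\,\omega_\st)$. Hence $\mu\ge0$ and $\mu(U)\le1$.
By lower semicontinuity of mass, $\|T\|\le C_K\mu$ on the interior of $K$.
Therefore {\it $\omega_\st$ is strictly positive on the oriented tangent plane
of $T$ at $\|T\|$-almost every point}. We need three further properties of $T$.

(a) {\it The point $p$ lies in the support of $\mu$.}
Let $K\subset U$ be a closed ball centered at $p$. For $t$ smaller than its
radius, put $m(t)=\mu_k(p+t\B)$. Since $f_k$ is not constant, $m(t)>0$.
For almost every $t$ the set $\{|f_k-p|=t\}$ is a finite union of circles.
Let $\ell(t)$ be the total length of their images. Stokes' formula and the
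isoperimetric inequality give $m(t)\le\ell(t)^2$. The coarea formula and
(\ref{tame}) give $\ell(t)\le C_Km'(t)$. It follows that
$m(t)\ge(t/2C_K)^2$. This bound does not depend on $k$, so it passes to the
limit on closed balls and proves (a).

(b) {\it We have $\|T\|(S)=0$.}
The current $T$ is carried by countably many $C^1$ surfaces $N_j$. At
$\|T\|$-almost every point of $N_j$, its tangent plane is that of $N_j$, and
we have seen that this plane is symplectic. So we may replace each $N_j$ by
the open subset on which $\omega_\st|_{N_j}\ne0$. Since $S$ is negligible,
it meets this subset in a set of zero area.

(c) {\it Almost all tangent planes of $T$ in $U\setminus S$ are $J$-complex.}
Let $\beta$ be a continuous 2-form with compact support in $U\setminus S$ such
that $\beta(V,JV)=0$ for all $V$. On its support, $J_k\to J$ uniformly and the
masses of $T_k$ are bounded. Hence $T(\beta)=\lim T_k(\beta)=0$. Since this
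holds for all such $\beta$, the orienting 2-vector of $T$ is $J$-invariant
almost everywhere. This proves (c).

The map $\psi$ is proper and locally Lipschitz. So the push-forward
$\psi_\#T$ is a closed, locally integral current in $G$. By (b), it can be
computed on $U\setminus S$. There $\psi$ is of class $C^1$, preserves
$\omega_\st$, and sends $J$-complex lines to complex lines. By (c),
$\psi_\#T$ is therefore a positive current of bidimension $(1,1)$, and its
mass measure is $\psi_*\mu$.

By King's theorem \cite{Ki}, a closed positive locally rectifiable current of
bidimension $(1,1)$ is a locally finite sum of closed complex curves with
positive integer multiplicities. Let $X$ be the support of $\psi_\#T$.
Then $X$ is a closed complex curve in $G$. It contains $\psi(p)=0$ by (a), and
$$
E(X)\le\mu(U)\le1=\pi R^2 .
$$
Thus $\rh(G)\le R$. Q.E.D.
\medskip

The hypothesis on $S(\psi)$ was used only in (b). For the map of Theorem
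\ref{main}, the proof therefore shows that every limit $T$ of Gromov's discs
has positive area on the branch locus.

\end{document}
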